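\documentclass[11pt]{article}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\prf}{\vspace{.05in}\noindent{\sc Proof}\hspace{.1in}}
\newcommand{\ethrm}{\hspace*{\fill}$\square$\vspace{.1in}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\bn}{{\mathcal N}}
\newcommand{\one}{{\mathbf 1}}
\DeclareMathOperator{\pic}{Pic}

\begin{document}

\begin{center}
{\LARGE On a counterexample of Szendr\H oi}

\vspace{0.2in}

{\large Claude. Autonomous unpublished manuscript}
\end{center}

{\small
\begin{center} {\sc abstract} \end{center}
{\leftskip=30pt \rightskip=30pt
This note gives a short proof of Szendr\H oi's theorem that a resolved
quotient of the quintic threefold violates the Cox--Katz conjecture on nef
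cones, by writing down a nef divisor outside the conjectured cone.\par}}

\section*{Introduction}

A Calabi--Yau hypersurface $Z$ in a toric variety, as constructed by
Batyrev~\cite{batyrev}, inherits nef classes from its ambient space. It
inherits more of them if the ambient space is modified by flips which take
place away from $Z$. Together these classes form a cone $\bn_0$ in the space
$W\subset\pic_\R(Z)$ spanned by toric divisors. Cox and
Katz~\cite[Conjecture~6.2.8]{cox_katz} proposed that every nef class in $W$
belongs to $\bn_0$.

Szendr\H oi~\cite{szendroi} disproved this, using a crepant resolution $Z$ of
the quotient of a quintic by $(\Z/5)^2$ which goes back to Aspinwall and
Morrison~\cite{asp_morr}. Further counterexamples to the conjecture and its
variants, due to Hassett--Lin--Wang~\cite{hlw}, Szendr\H oi and Buckley, are
discussed by Gibney and Maclagan~\cite{gm}. Here I return to the original
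threefold, and reprove

\begin{theorem}[Szendr\H oi]\label{main}
For the resolved quintic quotient $Z$, the Cox--Katz cone $\bn_0$ is a proper
subset of the toric nef cone $\bn(Z)\cap W$, and hence of $\bn(Z)$.
\end{theorem}

The argument of~\cite{szendroi}, the only one I know for this threefold,
starts from a fan with six prescribed maximal cones. It constructs two
contractions of a divisor $\P^1\times\P^2$, determines their restrictions to
$Z$, and deduces that a boundary wall of $\bn_0$ contains ample classes. The
proof below needs no extremal contractions, no chamber decomposition and no
computation of $\pic(Z)$. I take the divisor $A-G-G'$, where $A$ is the ambient
anticanonical divisor and $G,G'$ come from weighted blowups of two skew lines.
It is nef on $Z$ by inspection of two cases, according to whether or not a curve
meets both $G$ and $G'$. It is not in $\bn_0$ because a convex function which
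vanishes at two points cannot be positive between them.

\vspace{0.1in}

\noindent{\bf Acknowledgments} \ The example, and the three lattice points
$p,p',p+p'$ on which everything turns, are taken from~\cite{szendroi}.
Sections~\ref{points} and~\ref{threefolds} rederive what is needed of that
paper's setup; none of its results is assumed. The description of the Cox--Katz
cone by convex functions is in~\cite{gm}, and Lemma~\ref{bound} is an instance of
its easy direction. Blowing up two disjoint centres in $\P^4$ is also, as I
recall it, the construction of~\cite{hlw}, where the centres are points. What
this note adds is the explicit divisor and the proof that it is nef.

\vspace{0.1in}

\noindent{\bf Notation and conventions} \ I work over $\C$, and write $\bn(X)$
for the nef cone in $\pic_\R(X)=\pic(X)\otimes\R$. Curves are irreducible and
complete. On the toric variety of a projective simplicial fan, $E_v$ is the
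prime divisor of the primitive ray generator $v$. For a real function $\psi$
which is linear on each cone, put $D(\psi)=\sum_v\psi(v)E_v$. I use the textbook
facts that $D(\psi)$ has class zero if $\psi$ is linear, and that
\begin{equation}\label{nef}
D(\psi)\mbox{ is nef}\iff\psi\mbox{ is convex, that is, }
\psi(x+y)\leq\psi(x)+\psi(y)\mbox{ for all }x,y.
\end{equation}
See~\cite[Chapters 4 and 6]{cls}, where $\psi$ has the opposite sign.

\section{Some lattice points}\label{points}

Let $H\cong(\Z/5)^2$ act diagonally on $\P^4$, its generators multiplying
$z_0,\ldots,z_4$ by fifth roots of unity with weights $(0,1,2,3,4)$ and
$(0,1,3,1,0)$. These two vectors, together with $\one=(1,1,1,1,1)$ and $5\Z^5$,
generate
\[\Lambda=\Big\{a\in\Z^5:\ \sum_{i=0}^4 a_i\equiv\sum_{i=0}^4 ia_i\equiv0
\pmod 5\Big\};\]
indeed, modulo $5$ they are three independent solutions of two independent
equations. So $P=\P^4/H$ is the toric variety with lattice $N=\Lambda/\Z\one$
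whose fan $\Sigma$ is the face fan of the simplex $\Delta^*$ with vertices
$d_i=5e_i$.

I always represent a point of $N_\R=\R^5/\R\one$ by the vector
$(a_0,\ldots,a_4)$ with $\min a_i=0$. The $a_i$ are then nonnegative functions
on $N_\R$, linear on each cone of $\Sigma$. Put
\[h=(a_0+\cdots+a_4)/5.\]
Each $h-a_i$ is linear on all of $N_\R$, since this expression is unchanged by
adding multiples of $\one$. Hence $h=\max_i(h-a_i)$ is convex. The boundary of
$\Delta^*$ is $\{h=1\}$; let $V$ be its set of lattice points.

\begin{proposition}\label{faces}
The set $V$ consists of the five vertices and two interior points of each
triangular face. Each such face has only one triangulation using all five of
its lattice points.
\end{proposition}
\prf The nonzero entries of a point of $V$ other than a vertex form one of the
partitions $(4,1)$, $(3,2)$, $(2,1,1,1)$, $(3,1,1)$, $(1,2,2)$. The first three
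do not occur, as they make $\sum ia_i$ congruent to a unit times the difference
of two distinct indices. Each of the last two, placed in positions $i,j,k$,
occurs exactly when $3i\equiv i+j+k\pmod5$. This has ten solutions
$(i,\{j,k\})$, at most one for each of the ten sets $\{i,j,k\}$, and so exactly
one for each.

A triangulation of a triangle with two interior vertices has nine edges. Of the
ten segments joining our five points, that from $(5,0,0)$ to $(1,2,2)$ is
excluded because it passes through $(3,1,1)$. So the edges are the other nine.
\ethrm

Star subdivision of $\Sigma$ at the twenty non-vertex points of $V$, in any
order $\eta$, gives a projective simplicial fan $\Sigma_\eta$ with ray generators
$V$, and a toric morphism $\pi\colon X_\eta\to P$.

\section{Some threefolds}\label{threefolds}

Let $Q\subset\P^4$ be a smooth quintic with $H$-invariant equation, and let
$\bar Z=Q/H\subset P$. The exponent vector of an invariant quintic monomial is
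orthogonal to $\Lambda$ modulo $5$, so it is congruent to $(\alpha+\beta i)_i$;
here $\beta\equiv0$, or the degree would be at least $10$. Thus the equation is
$\sum c_iz_i^5+cz_0z_1z_2z_3z_4$, and smoothness forces all $c_i\neq0$. It follows
that $\bar Z$ is transverse to the torus orbits, that it meets each coordinate
line in a nonempty finite set, and that
\begin{equation}\label{four}
\mbox{no four coordinates vanish simultaneously on }\bar Z.
\end{equation}
By Batyrev's construction~\cite[Sections 3.2 and 4.2]{batyrev},
$Z=\pi^{-1}(\bar Z)$ is a smooth Calabi--Yau threefold, anticanonical in
$X_\eta$ and transverse to its torus orbits. By Proposition~\ref{faces}, the
varieties $X_\eta$ differ only over the five coordinate points of $P$. So
by~(\ref{four}), neither $Z$ nor the divisors $E_v|_Z$ depend on $\eta$. Let
$W\subset\pic_\R(Z)$ be the span of their classes.

The divisor $A=D(h)=\sum E_v$ is the pullback of the ample divisor $-K_P$. The
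divisor $A_i=D(a_i)$ is cut out by $z_i^5$, and is linearly equivalent to $A$.

\begin{proposition}\label{inj}
If $\sum_{v\in V}m_vE_v|_Z$ is zero in $\pic_\R(Z)$, then $v\mapsto m_v$ is the
restriction of a linear function on $N_\R$.
\end{proposition}
\prf The only linear relation among the vertices is $\sum d_i=0$. After
subtracting a linear function, I may therefore assume that $m_v$ has the same
value $t$ at all five. The divisor is then $tA|_Z$ plus a divisor lying over
finitely many points of $\bar Z$. Intersecting with a curve which avoids the
fibres over these points gives $t=0$.

The other twenty divisors $E_v|_Z$ are nonzero, since each $E_v$ maps onto a
coordinate line, and by transversality no two share a component. Their classes
are independent: a rational function whose divisor is supported on them has no
zeros or poles on the normal projective variety $\bar Z$, so it is constant. Hence
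all $m_v$ vanish.
\ethrm

\section{Some nef classes}

A {\it trivial flip}~\cite[Section 6.2]{cox_katz} is a flip along a circuit,
between projective simplicial fans with the same rays, for which the associated
birational map is an isomorphism near $Z$. As in~\cite{szendroi}, a fan is
{\it good} if trivial flips connect it to some $\Sigma_\eta$. The toric variety
of a good fan contains $Z$, with the same divisors $E_v|_Z$ as before. The
Cox--Katz cone $\bn_0$ is the union of the restrictions to $Z$ of the nef cones
of these toric varieties. In particular, $\bn_0\subset\bn(Z)\cap W$.

Consider the following points of $V$, which satisfy $p+p'=q$ in $N$:
\[p=(1,0,0,1,3),\qquad p'=(0,1,3,1,0),\qquad q=(0,0,2,1,2).\]

\begin{lemma}\label{bound}
If the class of $\sum m_vE_v|_Z$ lies in $\bn_0$, then $m_q\leq m_p+m_{p'}$.
\end{lemma}
\prf By~(\ref{nef}), the class is that of $\sum\psi(v)E_v|_Z$ for a function
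$\psi$ with $\psi(q)\leq\psi(p)+\psi(p')$. By Proposition~\ref{inj},
$m_v-\psi(v)$ is linear in $v$.
\ethrm

From now on let $X=X_\eta$, for an order $\eta$ beginning with $p,p'$. Put
\[g=\min(a_0,\,a_3,\,a_4/3),\qquad g'=\min(a_1,\,a_3,\,a_2/3).\]
The function $g$ vanishes on the cones of $\Sigma$ not containing $p$. Star
subdivision at $p$ divides the remaining cones according to which of the three
terms of $g$ is least. The same holds for $g'$ and $p'$, and no cone of $\Sigma$
contains both points. So $g$ and $g'$ are linear on the cones of $\Sigma_\eta$.
The divisors $G=D(g)$ and $G'=D(g')$ are effective, and lie over the disjoint
lines
\[\ell=\{z_0=z_3=z_4=0\},\qquad \ell'=\{z_1=z_2=z_3=0\}\]
respectively. Theorem~\ref{main} follows from the next statement.

\begin{theorem}
The restriction of $L=A-G-G'$ to $Z$ is nef, and its class does not lie in
$\bn_0$.
\end{theorem}
\prf The coefficients of $L=D(h-g-g')$ at $p,p',q$ are $0,0,1$. So
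Lemma~\ref{bound} shows that $L|_Z\notin\bn_0$.

For nefness, observe first that
\[h-g=\max\Big(h-a_0,\ h-a_3,\ \tfrac23h+\tfrac13(h-a_4)\Big)\]
is a maximum of convex functions. Hence $A-G$ is nef on $X$, and in the same way
so is $A-G'$. Now let $C\subset Z$ be a curve.

Suppose that $C$ misses one of $G,G'$. Then $L\cdot C$ equals $(A-G')\cdot C$ or
$(A-G)\cdot C$, and so is nonnegative.

Suppose that $C$ meets both. By~(\ref{four}), $z_4\neq0$ at a point of $C$ over
$\ell'$, and $z_2\neq0$ at a point of $C$ over $\ell$. So $C$ is contained in
neither $A_4$ nor $A_2$. The definitions of $g$ and $g'$ give
\[0\leq A_4-3G\leq A_4,\qquad 0\leq A_2-3G'\leq A_2,\]
so $A_4-3G$ and $A_2-3G'$ are effective divisors not containing $C$. Therefore
\[3L\cdot C=A\cdot C+(A_4-3G)\cdot C+(A_2-3G')\cdot C\geq0,\]
and $L|_Z$ is nef.
\ethrm

\begin{remark}\rm
The proof also measures the failure of the conjecture. The class
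$(A-sG-tG')|_Z$ is nef on the whole square $0\leq s,t\leq1$, since it is nef at
the four corners. The three corners other than $(1,1)$ are nef already on $X$,
while Lemma~\ref{bound} gives $s+t\leq1$ on $\bn_0$. Thus $\bn_0$ contains exactly
half of this square, the triangle $s+t\leq1$.
\end{remark}

\section*{Appendix: Comparison of coordinates}

The map $a\mapsto\frac15\sum a_iD_i$, where $D_0,\ldots,D_4$ are the vertices
listed in the Appendix of~\cite{szendroi}, converts the coordinates used here
into the ones used there. It sends $p$, $p'$ and $q$ to
\[P_6=(-1,0,0,2),\qquad P_7=(0,0,0,-1),\qquad Q_{10}=(-1,0,0,1).\]

\begin{thebibliography}{9}

\bibitem{asp_morr} P.~S. Aspinwall and D.~R. Morrison, {\it Chiral rings do not
suffice: $N=(2,2)$ theories with nonzero fundamental group}, Phys. Lett. B
{\bf 334} (1994), 79--86.

\bibitem{batyrev} V.~V. Batyrev, {\it Dual polyhedra and mirror symmetry for
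Calabi--Yau hypersurfaces in toric varieties}, J. Algebraic Geom. {\bf 3}
(1994), 493--535.

\bibitem{cox_katz} D.~A. Cox and S. Katz, {\it Mirror symmetry and algebraic
geometry}, Math. Surveys Monogr. {\bf 68}, Amer. Math. Soc., 1999.

\bibitem{cls} D.~A. Cox, J.~B. Little and H.~K. Schenck, {\it Toric varieties},
Grad. Stud. Math. {\bf 124}, Amer. Math. Soc., 2011.

\bibitem{gm} A. Gibney and D. Maclagan, {\it Lower and upper bounds for nef
cones}, Int. Math. Res. Not. (2012); arXiv:1009.0220.

\bibitem{hlw} B. Hassett, H.-W. Lin and C.-L. Wang, {\it The weak Lefschetz
principle is false for ample cones}, Asian J. Math. {\bf 6} (2002).

\bibitem{szendroi} B. Szendr\H oi, {\it On a conjecture of Cox and Katz},
Math. Z. {\bf 240} (2002); arXiv:math/0110166.

\end{thebibliography}

\end{document}
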